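\documentclass[a4paper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\title{Order-Optimal Entanglement Distillation with Local Operations and Noisy Classical Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chittoor and Simeone considered the distillation of a Bell pair from S-states with parameter $F$ when each party reports one bit over a binary symmetric channel with flip probability $p$. Their protocol, Noise Aware-LOCCNet (NA-LOCCNet), is optimized numerically and acts on two copies, so its infidelity cannot vanish with $p$. We keep the same communication and the same decision rule, and allow any number of copies and any local operations. We introduce \emph{star distillation}, which achieves infidelity at most $2p/(F+4p)$ for all $F$ and $p$. For $F\le 1/5$, we prove that no protocol achieves less than $p/(20F+2p)$. For $1-F\le p$, the optimal infidelity is of order $p^2(1-F)$, and three copies attain this order. For every fixed $0<F<1$, the optimal infidelity decays polynomially in $p$, with an exponent between $\max\{1,2F\}$ and $\max\{5/3,1+F\}$. The converse bounds hold for unboundedly many copies and follow from a reduction to lossy population recovery.
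\end{abstract}

\begin{IEEEkeywords}
Entanglement distillation, noisy classical communication, LOCC, converse bounds, population recovery
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation}
Entanglement distillation turns several noisy entangled pairs into a better one by local operations and classical communications (LOCC) \cite{BBPSSW,DEJMPS}. A probabilistic protocol ends with messages that say whether the output should be kept. If these messages can be corrupted, failed attempts are sometimes accepted. Stricter local tests do not necessarily help, since they make true successes rarer and hence increase the share of false ones.

Chittoor and Simeone \cite{CS} formulated this problem for binary symmetric channels. They trained two-copy parameterized quantum circuits, called NA-LOCCNet, and showed by simulation that these outperform circuits designed for noiseless links. This leaves open how high the fidelity can be at a given level of channel noise, and which protocols reach it. These are the questions addressed here.

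\subsection{Entanglement distillation}
The input in \cite{CS} is the S-state, a mixture of a Bell state and a product state that is not orthogonal to it. For noiseless links, its distillation was studied by semidefinite programming in \cite{Rozpedek} and by circuit learning, under the name LOCCNet, in \cite{LOCCNet}. More recently, dynamic LOCCNet \cite{DLOCCNet} extended the learned S-state protocols to any number of copies, and \cite{Stiefel} optimized multi-copy LOCC protocols on Stiefel manifolds. These works assume error-free messages. References \cite{Siddhu,Kinyo} analyze given protocols under imperfect local hardware.

Converse bounds for many copies are known when communication is absent or limited. Distillation without communication is treated in \cite{AY,DW} for other noise models. Kundu and Lalonde \cite{KL} bound the number of noiseless bits needed to distill many Bell pairs. These results do not cover postselection on noisy messages. To the best of our knowledge, NA-LOCCNet is the state of the art for the model of \cite{CS}, and no converse bound has been given for it.

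\subsection{Main contributions}
Let $\epsilon^*(F,p)$ be the smallest infidelity, conditioned on acceptance, over all numbers of copies and all local operations. Our contributions are as follows.
\begin{itemize}
\item We introduce star distillation, which gives $\epsilon^*(F,p)\le 2p/(F+4p)$ for all $F$ and $p$ (Theorem~\ref{th:star}). A variant attains the same order with $\lceil 2/(pF)\rceil$ copies. In contrast, the infidelity of every two-copy protocol stays bounded away from zero as $p\to0$ when $F<1$ (Proposition~\ref{pr:two}).
\item Our main result is that star distillation is order-optimal for weakly entangled inputs (Theorem~\ref{th:linear}):
\begin{equation}\label{eq:main}
\frac{p}{20F+2p}\le \epsilon^*(F,p)\le\frac{2p}{F+4p}\qquad\text{for all }0<F\le\tfrac15,\ 0<p\le\tfrac12 .
\end{equation}
This also gives the exact error exponent when the messages may be coded over many channel uses (Corollary~\ref{co:coded}).
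\item For strongly entangled inputs, $1-F\le p$, we determine $\epsilon^*$ within a factor of $11$. For every $0<F<1$, we bound its exponent in $p$ from both sides (Theorems~\ref{th:threshold} and~\ref{th:general}).
\end{itemize}

The constructions and proofs use several known ideas. Suppressing dephasing by projecting onto a W state is the principle of error filtration \cite{Gisin,Vijayan}, where a sender prepares the W state. Here the two parties instead extract it from independent noisy pairs, at a location on which they agree without communicating. The threshold functions of Section~\ref{sec:threshold} are standard in classical correlation distillation \cite{MORSS}. The converse bounds use the inversion formula and a stability estimate from lossy population recovery \cite{DRWY,MS,PSW}, a subject previously applied to Pauli channel estimation in \cite{FO}.

\subsection{Organization}
Section~\ref{sec:protocols} formulates the problem, bounds the performance of existing protocols, and presents the new ones. Section~\ref{sec:limits} proves the converse bounds, and Section~\ref{sec:conclusions} concludes the paper.

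\subsection{Notations and definitions}
We write $\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$ and $\phi^+=\ket{\phi^+}\bra{\phi^+}$. The Pauli matrices are $\vec\sigma=(X,Y,Z)$, and $\|\cdot\|$ is the Frobenius norm of a matrix or the Euclidean norm of a vector. For binary strings, $|z|$ is the Hamming weight, $d(z,z')$ is the Hamming distance, and $e_i$ has a single $1$ in position $i$. Completely positive is abbreviated as CP, and a channel is a trace-preserving CP map. Throughout, $0<F\le1$, $0<p\le1/2$, and
\begin{equation}
\delta=1-2p,\qquad \eta=\frac{1-F}{2},\qquad \mu=\sqrt{\frac{F}{2-F}},\qquad g=\frac1{\mu^2}-1=\frac{2(1-F)}{F}.
\end{equation}
Note that $F=2\mu^2/(1+\mu^2)$ and $\mu^2\le F\le\mu$.

\section{Entanglement Distillation with Noisy Classical Communication}
\label{sec:protocols}

This section sets up the model and the performance metrics, and bounds what two copies can achieve. It then describes two families of protocols and compares them with the existing ones.

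\subsection{Problem formulation}

\subsubsection{Setting}
Alice and Bob share $k$ copies of the S-state
\begin{equation}
\rho=F\phi^+ +(1-F)\ket{00}\bra{00}.
\end{equation}
The parameter $F$ is called the input fidelity in \cite{CS}. The overlap of $\rho$ with $\ket{\phi^+}$ is $(1+F)/2=1-\eta$.

Alice applies an instrument $\{\cA_0,\cA_1\}$, that is, two CP maps from $k$ qubits to one qubit whose sum $\cN_A$ is a channel. Its outcome is her \emph{flag}. Bob applies an instrument $\{\cB_0,\cB_1\}$ with sum $\cN_B$. The flags are sent to a third party, Charlie, over independent binary symmetric channels with flip probability $p$. Charlie accepts if he receives $(0,0)$. The circuits of \cite{CS} are the case in which $k=2$ and each instrument is a unitary followed by the measurement of one qubit.

The unnormalized accepted state is $(\cA\otimes\cB)(\rho^{\otimes k})$, where the \emph{effective maps} are
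\begin{equation}\label{eq:eff}
\cA=(1-p)\cA_0+p\cA_1=p\,\cN_A+\delta\cA_0,\qquad \cB=p\,\cN_B+\delta\cB_0 .
\end{equation}

\subsubsection{Performance metrics}
For CP maps $\mathcal X,\mathcal Y$ with qubit outputs, define
\begin{equation}
S(\mathcal X,\mathcal Y)=\tr[(\mathcal X\otimes\mathcal Y)(\rho^{\otimes k})],\qquad
E(\mathcal X,\mathcal Y)=\tr[(I-\phi^+)(\mathcal X\otimes\mathcal Y)(\rho^{\otimes k})],\qquad G=S-2E .
\end{equation}
These functionals are bilinear, and $S,E\ge0$. When no arguments are shown, they are evaluated at $(\cA,\cB)$. Then $S$ is the probability of success, and the objective of \cite{CS} is the average conditional fidelity $\overline F=1-\epsilon$, where
\begin{equation}
\epsilon=\frac ES=\frac12\Big(1-\frac GS\Big).
\end{equation}
We define $\epsilon^*(F,p)$ as the infimum of $\epsilon$ over $k$ and over all instruments.

By \eqref{eq:eff}, each $H\in\{S,E,G\}$ expands as
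\begin{equation}\label{eq:expand}
H=p^2H_{NN}+p\delta\,(H_{0N}+H_{N0})+\delta^2H_{00},
\end{equation}
where $H_{0N}=H(\cA_0,\cN_B)$, and similarly for the other terms. We have $S_{NN}=1$. The numbers $P_A=S_{0N}$, $P_B=S_{N0}$ and $P_{AB}=S_{00}$ are the probabilities that Alice's flag, Bob's flag, and both flags equal $0$.

\subsubsection{Representation in the computational basis}
Let $\pi$ be the distribution of $k$ independent bits, each equal to $1$ with probability $F/2$. Then
\begin{equation}\label{eq:kernel}
\rho^{\otimes k}=\sum_{z,z'\in\{0,1\}^k}R_{zz'}\ket{z,z}\bra{z',z'},\qquad R_{zz'}=\sqrt{\pi_z\pi_{z'}}\,\mu^{d(z,z')} .
\end{equation}
If $d=d(z,z')$ is odd, then $|z|\neq|z'|$. In that case $\pi_z/\pi_{z'}$ is a nonzero integer power of $\mu^2$, and $2\sqrt{\pi_z\pi_{z'}}/(\pi_z+\pi_{z'})\le2\mu/(1+\mu^2)=F/\mu$. Therefore
\begin{equation}\label{eq:theta}
R_{zz'}\le\theta_d\,\frac{\pi_z+\pi_{z'}}2,\qquad
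\theta_d=\begin{cases}\mu^d,&d\text{ even},\\ F\mu^{d-1},&d\text{ odd}.\end{cases}
\end{equation}

Given CP maps $\mathcal X,\mathcal Y$, let $A_{zz'}=\mathcal X(\ket z\bra{z'})$ and $B_{zz'}=\mathcal Y(\ket z\bra{z'})$ be their $2\times2$ \emph{blocks}. They satisfy $A_{z'z}=A_{zz'}^\dagger$, and likewise for $B$. From \eqref{eq:kernel},
\begin{equation}\label{eq:G}
G(\mathcal X,\mathcal Y)=\sum_{z,z'}R_{zz'}\,b(A_{zz'},B_{zz'}),\qquad b(A,B)=\tr(AB^T)-\tr A\,\tr B .
\end{equation}
In terms of matrix entries, $b(A,B)=A_{01}B_{01}+A_{10}B_{10}-A_{00}B_{11}-A_{11}B_{00}$. Hence $|b(A,B)|\le(\|A\|^2+\|B\|^2)/2$. Also, $b(A,B)\le0$ when $A,B\succeq0$, because then $\tr(AB^T)\le\tr A\,\tr B$.

The Choi matrix of $\mathcal X$ is $J=\sum_{z,z'}\ket z\bra{z'}\otimes A_{zz'}\succeq0$. Averaging over conjugation by $I,X,Y,Z$ on the output qubit gives $J/4\preceq(\tr_{\rm out}J)\otimes I/2$. If $\mathcal X$ is trace non-increasing, it follows that $J\preceq2I$, and so
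\begin{equation}\label{eq:choi}
J^2\preceq2J,\qquad \sum_{z'}\|A_{zz'}\|^2\le2\tr A_{zz}\quad\text{for every }z .
\end{equation}
The second inequality is the trace of a diagonal block of the first.

\subsubsection{No-communication bound}
The first term of \eqref{eq:expand} describes a protocol without messages. The next lemma is an S-state counterpart of the bounds in \cite{AY,DW}.

\begin{lemma}\label{le:nocomm}
For every $k$ and all channels $\cN_A,\cN_B$, we have $G_{NN}\le F$. Equivalently, $E_{NN}\ge\eta$.
\end{lemma}
\begin{IEEEproof}
Use the blocks of $\cN_A$ and $\cN_B$, and let $\kappa_z=(\|A_{zz}\|^2+\|B_{zz}\|^2)/2\le1$. The diagonal blocks have unit trace, so $b(A_{zz},B_{zz})\le\kappa_z-1$. Since $\theta_d\le F$ for $d\ge1$, \eqref{eq:theta} and \eqref{eq:choi} bound the off-diagonal part of \eqref{eq:G} by $F\sum_z\pi_z(2-\kappa_z)$. Thus $G_{NN}\le\sum_z\pi_z[F-(1-F)(1-\kappa_z)]\le F$.
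\end{IEEEproof}

\subsection{Existing distillation protocols}
The benchmarks in \cite{CS}, namely DEJMPS \cite{DEJMPS}, LOCCNet \cite{LOCCNet} and NA-LOCCNet, all use $k=2$. The following bound does not depend on the circuit architecture or on the training. Its case $p=0$ equals the fidelity of LOCCNet, and the argument for that case is the one underlying the projective robustness bound \cite{Regula}.

\begin{proposition}\label{pr:two}
Every protocol with $k=2$ satisfies
\begin{equation}\label{eq:two}
2\overline F-1\le\frac{p^2F+2p\delta\mu+\delta^2\sqrt{F(2-F)}}{(1-p)^2}\le\sqrt{F(2-F)} .
\end{equation}
\end{proposition}
\begin{IEEEproof}
By \eqref{eq:kernel}, $\rho^{\otimes2}$ is a mixture of the four states $\sum_z(-1)^{v\cdot z}\sqrt{\pi_z}\ket{z,z}$, $v\in\{0,1\}^2$, with weights $q_v=(1+\mu)^{2-|v|}(1-\mu)^{|v|}/4$. Their uniform mixture is separable. Apply a product of CP maps to the state $v$, and let $f_v$ and $f'_v$ be the overlaps of the output with $\phi^+$ and $I-\phi^+$. A separable state has fidelity at most $1/2$, so $\sum_vf_v\le\sum_vf'_v$.

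It follows that $q_{11}\sum_vq_vf_v\le q_{00}\sum_vq_vf'_v$. This gives
\[
G_{00}\le\frac{q_{00}-q_{11}}{q_{00}+q_{11}}P_{AB}=\sqrt{F(2-F)}\,P_{AB}.
\]
For the maps $(\cA_0,\cN_B)$, we have $f_v+f'_v=P_A$ for every $v$. Hence $f_v\le P_A$ and $\sum_vf_v\le2P_A$, so that $\sum_vq_vf_v\le(q_{00}+q_{01})P_A=(1+\mu)P_A/2$. Thus $G_{0N}\le\mu P_A$, and similarly $G_{N0}\le\mu P_B$.

With $P=(P_A+P_B)/2$, Lemma~\ref{le:nocomm} and \eqref{eq:expand} yield
\[
\frac GS\le\frac{p^2F+2p\delta\mu P+\delta^2\sqrt{F(2-F)}\,P_{AB}}{p^2+2p\delta P+\delta^2P_{AB}} .
\]
Since $F\le\mu\le\sqrt{F(2-F)}$, the right-hand side does not decrease when we first raise $P_{AB}$ to $P$ and then raise $P$ to $1$.
\end{IEEEproof}

\subsection{Star distillation}

\subsubsection{Design objective}
By Lemma~\ref{le:nocomm}, two flipped flags always contribute at least $p^2\eta$ to $E$. To reach $\epsilon=O(p)$, we therefore need a local test that both parties pass with probability of order $p$ or more, and that leaves an infidelity of order $p$. By \eqref{eq:kernel}, Alice and Bob always agree on any projective measurement that is diagonal in the computational basis. We use this agreement to select a small set of strings, and we test inside that set.

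\subsubsection{Architecture of the instruments}
A \emph{star} consists of a center $c\in\{0,1\}^k$ and the leaves $c-e_i$, $i\in I_c$, where $I_c$ is a nonempty set of positions at which $c$ equals $1$. Fix a nonempty family of pairwise disjoint stars, and define
\begin{equation}
\ket{W_c}=\frac1{\sqrt{|I_c|}}\sum_{i\in I_c}\ket{c-e_i},\qquad K_c=\ket1\bra c+\ket0\bra{W_c},\qquad \Pi=\sum_cK_c^\dagger K_c .
\end{equation}
The operator $\Pi$ is a projector. Both parties apply the instrument
\begin{equation}
\cA_0(\sigma)=\sum_cK_c\sigma K_c^\dagger,\qquad \cA_1(\sigma)=\tr[(I-\Pi)\sigma]\,\ket0\bra0 .
\end{equation}
In words, each party identifies the star, tests whether its state lies in the span of the center and the W state of the leaves, and maps that span to a qubit.

\begin{lemma}\label{le:star}
Let $t=\sum_c\pi_c$ and $h=\sum_c\pi_c/|I_c|$. Then
\begin{equation}\label{eq:starformula}
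\frac{2\epsilon}{1-2\epsilon}=\frac{p^2(1/t-2)+2p\delta g+\delta^2gh/t}{2(1-p)^2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For a single copy, $R_{01}=R_{10}=R_{11}$ and $R_{00}=(1+g)R_{11}$. Consequently, for $z,z'$ in the star with center $c$, we have $R_{zz'}=(1+g)\pi_c$ if $z=z'$ is a leaf, and $R_{zz'}=\pi_c$ otherwise. Hence
\[
P_A=P_B=\sum_z\pi_z\Pi_{zz}=(2+g)t,\qquad P_{AB}=\sum_{z,z'}R_{zz'}\Pi_{zz'}^2=2t+gh .
\]
Between a center $c$ and one of its leaves, the block of the effective map is $(1-p)|I_c|^{-1/2}\ket1\bra0$ or its adjoint. Every other block is a multiple of $\ket0\bra0$ or $\ket1\bra1$. Such a block contributes zero to \eqref{eq:G}, since the two parties have the same blocks. Therefore $G=2(1-p)^2t$.

Using \eqref{eq:expand} and $1-p=p+\delta$, we obtain $2E=S-G=p^2(1-2t)+2p\delta gt+\delta^2gh$. Dividing by $G$ gives \eqref{eq:starformula}.
\end{IEEEproof}

\subsubsection{Optimization}
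If every star has $m$ leaves, then $h/t=1/m$, whereas $1/t$ grows at least linearly in $m$. The first and last terms in the numerator of \eqref{eq:starformula} balance at $m\approx1/p$.

\begin{theorem}\label{th:star}
For all $F$ and $p$, there is a star protocol with
\begin{equation}
\epsilon\le\frac{2p}{F+4p}.
\end{equation}
There is also one that uses $k=\lceil2/(pF)\rceil$ copies and has $\epsilon\le7p/(2F+14p)$.
\end{theorem}
\begin{IEEEproof}
Let $m=\lfloor1/p\rfloor-1\ge1$, and split the $k$ positions into consecutive groups of size $m$. In each string, look for the first group that contains at most one $0$. The centers are the strings in which this group exists and contains no $0$, and $I_c$ is that group. These stars are disjoint, and they cover all strings in which such a group exists. Thus $h/t=1/m$, and $t\,[1+m(1+g)]\to1$ as $k\to\infty$.

Since $1+g\le2/F$, the limit of \eqref{eq:starformula} is strictly less than
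\[
\frac{(pm+\delta)^2}{Fm(1-p)^2}=\frac{p}{F(1-p)^2}\,\frac{(u+\delta)^2}{u},\qquad u=pm\in(\delta,1-p].
\]
The last factor is increasing for $u\ge\delta$. It is therefore at most $(2-3p)^2/(1-p)$, which is at most $4(1-p)^2$ because $4(1-p)^3-(2-3p)^2=p^2(3-4p)\ge0$. Hence $2\epsilon/(1-2\epsilon)\le4p/F$ for large finite $k$, which is the first claim.

For the second claim, we use the Varshamov--Tenengolts codes \cite{VT}. For a residue $a$ modulo $k+1$, take as centers all $c\ne0$ with $\sum_{i=1}^kic_i\equiv a$, and let $I_c$ be the support of $c$. The leaf $c-e_i$ has residue $a-i$, which determines $i$, so the stars are disjoint. Let $t_a,h_a$ be the parameters of this family. Each nonzero string is a center for exactly one $a$, so
\[
\sum_at_a=1-(1-F/2)^k\ge1-e^{-2},\qquad \sum_ah_a\le\sum_z\frac{2\pi_z}{|z|+1}\le\frac{4}{(k+1)F}\le2p .
\]
Here we used $\mathbb E[1/(N+1)]\le1/((k+1)q)$ for a binomial variable $N$ with parameters $k$ and $q$. It follows that some $a$ with $t_a>0$ satisfies
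\[
\frac{p^2+\delta^2gh_a}{t_a}\le\frac{(k+1)p^2+2p\delta^2g}{1-e^{-2}} .
\]
Substituting $(k+1)p^2\le2p(1+p)/F$ and $g\le2/F$ in \eqref{eq:starformula} gives
\[
\frac{2\epsilon}{1-2\epsilon}\le\frac pF\,\frac{1+p+2\delta+2\delta^2}{(1-p)^2(1-e^{-2})}\le\frac pF\,\frac{6}{1-e^{-2}}\le\frac{7p}F .
\]
The middle step holds because $6(1-p)^2-(1+p+2\delta+2\delta^2)=\delta(1+p)\ge0$.
\end{IEEEproof}

\subsection{Threshold distillation}
\label{sec:threshold}
For large $F$, a second family does better. Label the eigenbasis of the Pauli $X$ operators by $x\in\{\pm1\}^k$, with $k$ odd, and let $s(x)$ be the sign of $\sum_ix_i$. Each party applies the unitary $\ket x\mapsto\ket{s(x)}\otimes\ket{s(x)x}$. The first factor is the output qubit, written in its $X$ eigenbasis, and the second is indexed by the strings with positive sum. The party measures the second factor and sets the flag to $0$ if $|\sum_ix_i|\ge\tau$.

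This unitary maps $Z^{\otimes k}$ to $Z$ on the output qubit. By \eqref{eq:kernel}, the output pair therefore always has $Z\otimes Z=+1$, and its infidelity is the probability that $X\otimes X=-1$. So $E$ is the probability that Charlie accepts and $s(x)\ne s(y)$, where $x$ and $y$ are the $X$-basis strings of Alice and Bob. The pairs $(x_i,y_i)$ are independent, with uniform marginals and $\mathbb E[x_iy_i]=F$.

\begin{theorem}\label{th:threshold}
(i) The protocol with $k=\tau=3$ achieves
\begin{equation}\label{eq:three}
2\overline F-1=\frac{3F+(1-4p)^2F^3}{(1+2p)^2+3\delta^2F^2}.
\end{equation}
If $1-F\le p$, its infidelity is at most $11\eta p^2/(1-p)^2$.

(ii) For $0<F<1$, there is a constant $c_F$ such that $\epsilon^*(F,p)\le c_F\,p^{2F}\ln(1/p)$ for all $p\le1/4$.
\end{theorem}
\begin{IEEEproof}
(i) Let $w(x)$ be the probability that Charlie receives $0$ from a party with string $x$. Then
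\[
4w(x)=1+2p+\delta(x_1x_2+x_1x_3+x_2x_3),\qquad 4s(x)w(x)=x_1+x_2+x_3+(1-4p)x_1x_2x_3 .
\]
We have $S=\mathbb E[w(x)w(y)]$ and $G=\mathbb E[s(x)w(x)s(y)w(y)]$. A monomial of degree $j$ in $x$ has correlation $F^j$ with the same monomial in $y$, and zero with the others. So $16G$ and $16S$ are the numerator and the denominator of \eqref{eq:three}.

Each coordinate disagrees with probability $\eta$. This gives
\[
E_{NN}=\frac{4-3F-F^3}8\le\frac{3\eta}2,\qquad E_{0N}=E_{N0}\le\frac{3\eta^2}4,\qquad E_{00}=\frac{\eta^3}4 .
\]
If $2\eta\le p$, then \eqref{eq:expand} yields $16E\le37\eta p^2$. Moreover, $F\ge1-p$ and $1+2p\ge(1-p)(1+3p)$, so
\[
16S\ge(1-p)^2(4-6p+21p^2)\ge\tfrac{25}7(1-p)^2 .
\]
The claim follows since $37\cdot7/25<11$.

(ii) Take $\tau=r\sqrt k$ with $r^2=2(1-F^2)\ln(1/p)$, and let $k\to\infty$ at fixed $p$. The normalized sums converge in distribution to standard Gaussians $U,V$ with correlation $F$. In the limit,
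\[
E_{0N}=E_{N0}\le2\Pr[U-FV\ge r]\le2e^{-r^2/(2(1-F^2))}=2p,\qquad
E_{00}\le2\Pr[U-V\ge2r]\le2e^{-r^2/(1-F)}\le2p^2 .
\]
Hence $E\le7p^2$. On the square $[r,r+1/r]^2$, the density of $(U,V)$ is at least
\[
\frac1{2\pi}\exp\Big(-\frac{(r+1/r)^2}{1+F}-\frac1{4(1-F)r^2}\Big).
\]
For $p\le1/4$, $r$ is bounded below in terms of $F$. Thus $S\ge P_{AB}/4$ is at least a positive constant, depending only on $F$, times $r^{-2}e^{-r^2/(1+F)}=r^{-2}p^{2(1-F)}$. Dividing $E$ by $S$ proves the claim.
\end{IEEEproof}

\subsection{Comparison with existing protocols}
By Theorem~\ref{th:star} and Proposition~\ref{pr:two}, star distillation outperforms every two-copy protocol whenever $p<(\mu-F)/4$. This range is nonempty for every $F<1$. Table~\ref{tab} evaluates the formulas above at a few points, including the value $F=0.6$ used in \cite{CS}. At $F=0.6$ and $p=0.25$, \eqref{eq:three} gives $\overline F=6/7$, but \eqref{eq:two} is too loose to prove a separation there.

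\begin{table}[h]
\centering
\caption{Average conditional fidelity. Upper bounds are rounded up and achievable values down.}
\label{tab}
\begin{tabular}{cccl}
\hline
$F$ & $p$ & Any two-copy protocol, by \eqref{eq:two} & This paper\\
\hline
$0.1$ & $0.01$ & $\le0.716$ & $\ge0.857$ (star)\\
$0.2$ & $0.01$ & $\le0.798$ & $\ge0.916$ (star)\\
$0.6$ & $0.01$ & $\le0.956$ & $\ge0.981$ (three copies)\\
$0.6$ & $0.1$ & $\le0.931$ & $\ge0.940$ (three copies)\\
\hline
\end{tabular}
\end{table}

More copies alone do not explain the linear decay. The usual way to use them is to iterate parity checks and keep the output only if all checks pass. For checks in the $X$ basis, this is the case $\tau=k$ above. Let $F<1$, $p\le1/4$, and
\[
\xi=\Big(\frac{1+F}4\Big)^k,\qquad \nu=\ln\frac{1+F}{1-F}\Big/\ln\frac4{1-F}.
\]
Then $P_A^2=P_B^2\le4\xi$, $P_{AB}\le4\xi$, and $E_{00}=2((1-F)/4)^k=2\xi^{1/(1-\nu)}$. Hence $S\le2p^2+8\xi$ and $E\ge\eta p^2+\xi^{1/(1-\nu)}/2$. Treating the cases $\xi\le p^{2(1-\nu)}$ and $\xi>p^{2(1-\nu)}$ separately gives $\epsilon\ge\eta p^{2\nu}/10$ for every $k$. The exponent $2\nu$ is below $0.51$ for $F\le1/5$ and vanishes as $F\to0$, while star distillation has exponent $1$.

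\section{Fundamental Limits with Noisy Classical Communication}
\label{sec:limits}

The converse bounds come from the middle term of \eqref{eq:expand}, in which one party postselects and the other does not. We first bound this one-sided error for a single Kraus operator, and then pass to arbitrary instruments.

\subsection{One-sided error and population recovery}
Let $L$ be any linear map from $k$ qubits to one qubit, and write $E(L,\cN_B)$ for the error of the CP map $\sigma\mapsto L\sigma L^\dagger$. Define $\omega_z=\pi_z\|L\ket z\|^2$ and $\Omega=\sum_z\omega_z$. We assume $L\ne0$, since a zero operator contributes nothing below.

We use the following result of Polyanskiy, Suresh and Wu \cite[Sec.~3.1]{PSW}. If $0<q<1$ and $(\Delta_j)_{j\ge0}$ is a real sequence with $\sum_j|\Delta_j|\le1$, then
\begin{equation}\label{eq:PSW}
\sum_{i\ge0}\Big|\sum_{j\ge i}\Delta_j\binom ji(1-q)^iq^{j-i}\Big|\ge|\Delta_0|^{\max\{1,\,q/(1-q)\}} .
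\end{equation}
It is needed only for part (ii) of the next lemma.

\begin{lemma}\label{le:key}
Let $F<1$. For every channel $\cN_B$ and every string $w\in\{0,1\}^k$, the following hold.

(i) If $F\le1/5$, then $E(L,\cN_B)\ge\frac14\sum_z\omega_z\,3^{-d(z,w)}$.

(ii) With $\beta=\max\{3,1/(1-F)\}$, we have $E(L,\cN_B)\ge\frac14\,\Omega\,(\omega_w/\Omega)^{\beta-1}$.
\end{lemma}
\begin{IEEEproof}
Let $D(z)$ be the set of positions at which $z$ differs from $w$. Keep each element of $D(z)$ independently with probability $1-\mu^2$. The resulting set $T$ has distribution
\[
Q(T|z)=(1-\mu^2)^{|T|}\,\mu^{2(|D(z)|-|T|)}\quad\text{for }T\subseteq D(z),
\]
and $Q(T|z)=0$ otherwise. Checking one position at a time shows that $\sum_T\sqrt{Q(T|z)Q(T|z')}=\mu^{d(z,z')}$. By \eqref{eq:kernel},
\[
\rho^{\otimes k}=\sum_T\ket{\psi_T}\bra{\psi_T},\qquad \ket{\psi_T}=\sum_z\sqrt{\pi_zQ(T|z)}\,\ket{z,z}.
\]

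Let $s_z\in\mathbb R^3$ be the unit Bloch vector of $L\ket z$, chosen arbitrarily if $L\ket z=0$. After $L$ and $\cN_B$ act on $\ket{\psi_T}$, Alice's unnormalized marginal is $\chi_T=(\Omega_TI+r_T\cdot\vec\sigma)/2$, where
\begin{equation}\label{eq:rT}
\Omega_T=\sum_zQ(T|z)\,\omega_z,\qquad r_T=\sum_zQ(T|z)\,\omega_zs_z .
\end{equation}
This marginal does not depend on Bob's channel. The fidelity is monotone under the partial trace, so the overlap of this branch with $\phi^+$ is at most
\[
\tfrac12\big(\tr\sqrt{\chi_T}\big)^2=\tfrac12\Big(\Omega_T+\sqrt{\Omega_T^2-\|r_T\|^2}\Big)\le\Omega_T-\frac{\|r_T\|^2}{4\Omega_T}.
\]
Summing over the branches with $\Omega_T>0$ gives
\begin{equation}\label{eq:chi}
E(L,\cN_B)\ge\frac14\sum_T\frac{\|r_T\|^2}{\Omega_T}.
\end{equation}
Thus a small error forces the vectors $\omega_zs_z$ to nearly cancel after the lossy map $Q$. It remains to limit this cancellation.

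(i) The matrix $Q$ is the $k$-fold tensor power of $\left(\begin{smallmatrix}1&\mu^2\\0&1-\mu^2\end{smallmatrix}\right)$. Inverting it in \eqref{eq:rT} gives
\[
\omega_zs_z=\sum_{T\supseteq D(z)}(-\mu^2)^{|T|-|D(z)|}(1-\mu^2)^{-|T|}\,r_T .
\]
Let $M=\sum_z\omega_z3^{-|D(z)|}$. The assumption $F\le1/5$ means that $\mu^2\le1/9$. Taking norms and summing over $z$,
\[
M\le\sum_T\Big(\frac{1/3+\mu^2}{1-\mu^2}\Big)^{|T|}\|r_T\|\le\sum_T2^{-|T|}\|r_T\| .
\]
On the other hand,
\[
\sum_T4^{-|T|}\Omega_T=\sum_z\omega_z\Big(\mu^2+\frac{1-\mu^2}4\Big)^{|D(z)|}\le M .
\]
The Cauchy--Schwarz inequality and \eqref{eq:chi} now give $M^2\le4E(L,\cN_B)\,M$.

(ii) Apply \eqref{eq:PSW} with $q=\mu^2$ and $\Delta_j=\Omega^{-1}\sum_{z:|D(z)|=j}\omega_z\,s_z\cdot s_w$. Then $\Delta_0=\omega_w/\Omega$, and the inner sum in \eqref{eq:PSW} equals $\Omega^{-1}\sum_{|T|=i}r_T\cdot s_w$. The exponent is $\max\{1,F/(2-2F)\}=(\beta-1)/2$. Since $\sum_T\Omega_T=\Omega$, the Cauchy--Schwarz inequality and \eqref{eq:chi} yield
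\[
\Big(\frac{\omega_w}\Omega\Big)^{(\beta-1)/2}\le\frac1\Omega\sum_T\|r_T\|\le\sqrt{\frac{4E(L,\cN_B)}\Omega}.
\]
Squaring proves the claim.
\end{IEEEproof}

To apply the lemma to a general CP map, we need Kraus operators that each come with a suitable string $w$. The columns of the Choi matrix $J$ provide them. Indeed, $J^2=\sum_{w,u}J\ket{w,u}\bra{w,u}J$ is the Choi matrix of the CP map with Kraus operators
\begin{equation}\label{eq:L}
L_{wu}=\sum_zA_{zw}\ket u\bra z,\qquad w\in\{0,1\}^k,\ u\in\{0,1\},
\end{equation}
and these satisfy $\sum_u\|L_{wu}\ket z\|^2=\|A_{zw}\|^2$. Moreover, $E$ is monotone in the Choi matrix of each argument, because it is bilinear and nonnegative on CP maps.

\subsection{Order optimality of star distillation}

\begin{theorem}\label{th:linear}
If $F\le1/5$, then every protocol, on any number of copies, satisfies $\epsilon\ge p/(20F+2p)$. Hence \eqref{eq:main} holds.
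\end{theorem}
\begin{IEEEproof}
Let $A_{zw}$ and $B_{zw}$ be the blocks of the effective maps $\cA$ and $\cB$. Define
\[
M_A=\sum_{z,w}\pi_z\,3^{-d(z,w)}\|A_{zw}\|^2,
\]
and define $M_B$ in the same way. We bound $E$ from below and $G$ from above by multiples of $M_A+M_B$.

Let $J$, $J_N$ and $J_0$ be the Choi matrices of $\cA$, $\cN_A$ and $\cA_0$. Then $J=2p\,(J_N/2)+\delta J_0$ is a convex combination. By the operator convexity of the square and \eqref{eq:choi},
\[
J^2\preceq\frac p2J_N^2+\delta J_0^2\preceq pJ_N+2\delta J_0 .
\]
Apply Lemma~\ref{le:key}(i) to each operator $L_{wu}$ in \eqref{eq:L}, using its own index $w$. This gives
\[
pE_{NN}+2\delta E_{0N}\ge\sum_{w,u}E(L_{wu},\cN_B)\ge\frac{M_A}4 .
\]
The same holds with the parties exchanged. Adding the two inequalities, multiplying by $p/2$, and comparing with \eqref{eq:expand}, we get
\begin{equation}\label{eq:Elow}
E\ge\frac p8\,(M_A+M_B).
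\end{equation}

Next, $F\le1/5$ implies $\mu\le1/3$ and $\mu^2\le5F/9$. The coefficients in \eqref{eq:theta} therefore satisfy $\theta_d\le9\mu^2\,3^{-d}\le5F\,3^{-d}$ for even $d\ge2$, and $\theta_d\le3F\,3^{-d}$ for odd $d$. The diagonal terms of \eqref{eq:G} are nonpositive. Hence
\begin{equation}\label{eq:Gup}
G\le5F\sum_{z\ne w}3^{-d(z,w)}\,\frac{\pi_z+\pi_w}2\,\frac{\|A_{zw}\|^2+\|B_{zw}\|^2}2\le\frac{5F}2\,(M_A+M_B).
\end{equation}
Together, \eqref{eq:Elow} and \eqref{eq:Gup} give $20FE\ge pG$. Dividing by $S$ yields $20F\epsilon\ge p(1-2\epsilon)$, as claimed.
\end{IEEEproof}

\subsection{Bounds for all input states}

\begin{theorem}\label{th:general}
(i) For all $F$ and $p$, we have $\epsilon^*(F,p)\ge\eta p^2/(1-p)^2$. Equality holds at $p=1/2$, and the bound is tight within a factor of $11$ when $1-F\le p$.

(ii) For $0<F<1$, there is a constant $c'_F>0$ such that $\epsilon^*(F,p)\ge c'_F\,p^{\max\{5/3,\,1+F\}}$ for all $p\le1/4$.
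\end{theorem}
\begin{IEEEproof}
(i) By \eqref{eq:expand} and Lemma~\ref{le:nocomm}, $E\ge\eta p^2$ and $S\le(1-p)^2$. At $p=1/2$, keeping one input pair attains $\epsilon=\eta$. The last statement is Theorem~\ref{th:threshold}(i).

(ii) By symmetry, assume $P_A\ge P_B$ and write $P=P_A$. We first show that
\begin{equation}\label{eq:onesided}
E_{0N}\ge(P/4)^\beta .
\end{equation}
This is trivial if $P=0$. Otherwise, take the blocks $A_{zw}$ of $\cA_0$ and the operators \eqref{eq:L}. Let $\Omega^{(wu)}$ and $\omega_w^{(wu)}$ be the quantities of Lemma~\ref{le:key} for $L_{wu}$. Since $P=\sum_z\pi_z\tr A_{zz}$, \eqref{eq:choi} and convexity give
\[
\sum_{w,u}\Omega^{(wu)}\le2P,\qquad
\sum_{w,u}\omega_w^{(wu)}=\sum_w\pi_w\|A_{ww}\|^2\ge\frac12\sum_w\pi_w(\tr A_{ww})^2\ge\frac{P^2}2 .
\]
Using $J^2\preceq2J$, Lemma~\ref{le:key}(ii), and Jensen's inequality with weights proportional to $\Omega^{(wu)}$, we obtain
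\[
2E_{0N}\ge\sum_{w,u}E(L_{wu},\cN_B)\ge\frac14\,\frac{(P^2/2)^{\beta-1}}{(2P)^{\beta-2}}=2\,(P/4)^\beta .
\]
This proves \eqref{eq:onesided}.

Since $\delta\ge1/2$, \eqref{eq:expand} now gives $E\ge\eta p^2+\frac p2(P/4)^\beta$ and $S\le p^2+P$. If $P\le p^{1/\beta}$, then $S\le2p^{1/\beta}$ and $\epsilon\ge\frac\eta2p^{2-1/\beta}$. Otherwise, $S\le2P$ and $\epsilon\ge4^{-\beta-1}pP^{\beta-1}\ge4^{-\beta-1}p^{2-1/\beta}$. Finally, $2-1/\beta=\max\{5/3,1+F\}$.
\end{IEEEproof}

Part (i) shows that the fidelity $0.8$ reported in \cite{CS} for $F=0.6$ and $p=0.5$ is optimal for any number of copies. Combining Theorems~\ref{th:star}, \ref{th:threshold} and~\ref{th:general}, for every $0<F<1$ we have
\begin{equation}\label{eq:exponents}
\max\{1,2F\}\le\liminf_{p\to0}\frac{\ln\epsilon^*(F,p)}{\ln p}\le\limsup_{p\to0}\frac{\ln\epsilon^*(F,p)}{\ln p}\le\max\Big\{\frac53,1+F\Big\}.
\end{equation}
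By Theorem~\ref{th:linear}, the limit exists and equals $1$ for $F\le1/5$.

\subsection{Coded messages and general decision rules}
The restriction to one-bit flags and to the rule $(0,0)$ loses no generality. Suppose that each party's instrument outputs an $n$-bit string, which is sent over $n$ uses of its channel, and that Charlie accepts an arbitrary nonempty set of received pairs. Let $\epsilon_n^*(F,p)$ be the optimal infidelity in this setting.

\begin{corollary}\label{co:coded}
With $p_n=p^n/(p^n+(1-p)^n)$, we have $\epsilon_n^*(F,p)=\epsilon^*(F,p_n)$. In particular, for $F\le1/5$,
\begin{equation}
\lim_{n\to\infty}-\frac1n\ln\epsilon_n^*(F,p)=\ln\frac{1-p}p .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Repeating each flag $n$ times and accepting only the all-zero strings reproduces \eqref{eq:eff} with $p_n$ in place of $p$, up to a scale factor. So $\epsilon_n^*(F,p)\le\epsilon^*(F,p_n)$.

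Conversely, the infidelity of any protocol is a weighted average of the infidelities conditioned on the individual accepted pairs. Fix one such pair. Alice's effective map is $\sum_x\lambda_x\cA_x$, where the channel probabilities $\lambda_x$ lie in $[p^n,(1-p)^n]$. After division by $p^n+(1-p)^n$, they can be written as $p_n+(1-2p_n)\gamma_x$ with $\gamma_x\in[0,1]$. The map then has the form \eqref{eq:eff}, with parameter $p_n$ and accepting map $\sum_x\gamma_x\cA_x$. The same holds for Bob, so each conditional infidelity is at least $\epsilon^*(F,p_n)$. The limit follows from \eqref{eq:main}.
\end{IEEEproof}

The proof does not change $k$. With $n=1$, it therefore extends Proposition~\ref{pr:two} to the DEJMPS rule, which also accepts $(1,1)$.

\section{Conclusions}
\label{sec:conclusions}
We have given explicit protocols and converse bounds for distilling S-states with noisy flags. With the same two noisy bits as NA-LOCCNet, and with more copies, the infidelity can be made $O(p/F)$ for every input. Its optimal order is $p/(F+p)$ for $F\le1/5$ and $p^2(1-F)$ for $1-F\le p$.

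Several questions remain open. The two sides of \eqref{eq:main} differ by a factor of up to $40$. We have not determined the exponent in \eqref{eq:exponents} for $1/5<F<1$, and we know only that the linear law ends somewhere between $F=1/5$ and $F=1/2$. As in \cite{CS}, we have optimized the fidelity and not the probability of success, which tends to zero with $p$ for star distillation, and we have assumed ideal local operations. The state discrimination problem of \cite{CS} is not treated here.

\begin{thebibliography}{99}
\bibitem{BBPSSW} C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, ``Purification of noisy entanglement and faithful teleportation via noisy channels,'' \emph{Phys. Rev. Lett.}, vol. 76, p. 722, 1996.
\bibitem{DEJMPS} D. Deutsch, A. Ekert, R. Jozsa, C. Macchiavello, S. Popescu, and A. Sanpera, ``Quantum privacy amplification and the security of quantum cryptography over noisy channels,'' \emph{Phys. Rev. Lett.}, vol. 77, p. 2818, 1996.
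\bibitem{CS} H. H. S. Chittoor and O. Simeone, ``Quantum machine learning for distributed quantum protocols with local operations and noisy classical communications,'' \emph{Entropy}, vol. 25, art. 352, 2023, arXiv:2207.11354.
\bibitem{Rozpedek} F. Rozp\k{e}dek, T. Schiet, L. P. Thinh, D. Elkouss, A. C. Doherty, and S. Wehner, ``Optimizing practical entanglement distillation,'' \emph{Phys. Rev. A}, vol. 97, 062333, 2018.
\bibitem{LOCCNet} X. Zhao, B. Zhao, Z. Wang, Z. Song, and X. Wang, ``Practical distributed quantum information processing with LOCCNet,'' \emph{npj Quantum Inf.}, vol. 7, art. 159, 2021.
\bibitem{DLOCCNet} X. Liu, J. Zhao, B. Zhao, and X. Wang, ``Dynamic LOCC circuits for automated entanglement manipulation,'' arXiv:2509.07841, 2025.
\bibitem{Stiefel} Z.-T. Li, C.-K. Zhu, and X. Wang, ``Optimizing LOCC protocols on product Stiefel manifold,'' arXiv:2510.06909, 2025.
\bibitem{Siddhu} V. Siddhu, E. Winston, D. C. McKay, and A. Javadi-Abhari, ``Basic entanglement distillation with realistic noise,'' \emph{Phys. Rev. Research}, vol. 7, 043069, 2025.
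\bibitem{Kinyo} A. Kiny\'o, T. Kiss, and O. K\'alm\'an, ``Bell-pair distillation under imperfect operations,'' arXiv:2610.35699, 2026.
\bibitem{AY} A. Ambainis and K. Yang, ``Towards the classical communication complexity of entanglement distillation protocols with incomplete information,'' arXiv:quant-ph/0207090, 2002.
\bibitem{DW} D. D. Dukaric and S. Wolf, ``A limit on non-locality distillation,'' arXiv:0808.3317, 2008.
\bibitem{KL} S. Kundu and O. Lalonde, ``Non-local games and communication complexity with noisy entanglement,'' arXiv:2609.05122, 2026.
\bibitem{Gisin} N. Gisin, N. Linden, S. Massar, and S. Popescu, ``Error filtration and entanglement purification for quantum communication,'' \emph{Phys. Rev. A}, vol. 72, 012338, 2005.
\bibitem{Vijayan} M. K. Vijayan, A. P. Lund, and P. P. Rohde, ``A robust W-state encoding for linear quantum optics,'' arXiv:1910.03093, 2019.
\bibitem{MORSS} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif, and B. Sudakov, ``Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality,'' \emph{Israel J. Math.}, vol. 154, pp. 299--336, 2006.
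\bibitem{DRWY} Z. Dvir, A. Rao, A. Wigderson, and A. Yehudayoff, ``Restriction access,'' in \emph{Proc. ITCS}, 2012.
\bibitem{MS} A. Moitra and M. Saks, ``A polynomial time algorithm for lossy population recovery,'' in \emph{Proc. FOCS}, 2013.
\bibitem{PSW} Y. Polyanskiy, A. T. Suresh, and Y. Wu, ``Sample complexity of population recovery,'' in \emph{Proc. COLT}, 2017, arXiv:1702.05574.
\bibitem{FO} S. T. Flammia and R. O'Donnell, ``Pauli error estimation via population recovery,'' \emph{Quantum}, vol. 5, p. 549, 2021.
\bibitem{Regula} B. Regula, ``Probabilistic transformations of quantum resources,'' \emph{Phys. Rev. Lett.}, vol. 128, 110505, 2022.
\bibitem{VT} R. R. Varshamov and G. M. Tenengolts, ``Codes which correct single asymmetric errors,'' \emph{Avtomatika i Telemekhanika}, vol. 26, no. 2, pp. 288--292, 1965.
\end{thebibliography}

\end{document}
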